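\documentstyle[aps,prl]{revtex}
\begin{document}

\title{Exact Conditions for Phase Coexistence on Hydrogenated
Si(111)--7$\times$7}
\author{Claude}
\date{Autonomous unpublished manuscript}
\twocolumn
\maketitle

\begin{abstract}
The equilibrium between the :19H and :43H phases of hydrogenated
Si(111)-7$\times$7 is studied analytically. For any smooth local
interatomic energy, tight binding included, two periodic surface phases
are proved to coexist at zero temperature only if their surface stresses
are exactly equal. If the stresses of :19H and :43H differ, a striped
structure lies below both where they are degenerate, and no finite
sequence of periodic ground states leads from one to the other. With
additive energies the conversion is solved at all temperatures, and at
degeneracy only 2 half cells in 384 belong to either phase. The stress
difference itself is not computed.
\end{abstract}

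\narrowtext

The dimer-adatom-stacking fault (DAS) structure of Si(111)-7$\times$7
\cite{taka} has long been a proving ground for total-energy methods
\cite{clean}. Its dimers and stacking faults form a frame of triangular
half cells with 43 free valences per unit cell. Twelve adatoms rest on
this frame and reduce the number of dangling bonds to 19.

Hydrogen can cap these 19 bonds, which gives the :19H phase, or it can
replace the adatoms and cap the frame, which gives the :43H phase. Both
reactions are seen experimentally \cite{mortensen,boland}. Alfonso,
Noguez, Drabold and Ulloa \cite{alfonso} relaxed the two structures from
first principles. They found both free of midgap states and only 0.12 eV
per Si-H bond apart, and suggested that the two may therefore coexist.
To our knowledge this suggestion has not been settled. A calculation of
the two end phases cannot settle it, since coexistence requires that no
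intermediate structure, of any period, be lower in energy.

There is a well-known reason for doubt. Marchenko \cite{marchenko} and
Alerhand {\em et al.} \cite{alerhand} showed within continuum elasticity
that a boundary between regions of different surface stress gains an
energy logarithmic in the domain size. Related arguments apply to dipolar
models \cite{dipolar}. Biskup, Chayes and Kivelson \cite{bck} proved the
absence of spontaneous magnetization for Ising spins with a prescribed
$1/r^3$ repulsion, and long-range repulsion is also known to produce
devil's staircases \cite{stair}. These treatments assume either a linear
elastic continuum or a long-range pair law.

Here we start from the atoms and assume neither. We prove that equality
of surface stresses is necessary for coexistence, for anharmonic,
many-body and tight-binding energies alike. The logarithmic mechanism is
that of Refs.\ \cite{marchenko,alerhand}. What we add is its atomistic
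proof, and a consequence for the whole phase diagram: apart from
infinitely many accidental degeneracies, there must be chemical
potentials at which no periodic phase is the ground state. We then show
that 19 is the least number of H atoms that passivate the frame with
isolated adatoms, and enumerate the monohydride structures lying between
the two phases.

Our scheme rests on a decomposition $E=\sum_iV_i$ into site energies,
defined when all interatomic distances exceed some fixed $d>0$. Each
$V_i$ depends on the species and on the vectors
${\bf r}_{ij}={\bf r}_j-{\bf r}_i$, and is invariant under rotations and
reflections. We call a function {\em rapid} if it decays faster than any
power. We assume that $V_i$ is bounded and that, for some rapid $w$,
\begin{equation}
|\partial_{j_1}\cdots\partial_{j_k}V_i|\le
w(r_{ij_1})\cdots w(r_{ij_k}),\quad k=1,2,3 .
\label{local}
\end{equation}
We also assume that if two configurations coincide within a distance $r$
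of atom $i$, then $V_i$ and its first two derivatives with respect to
atoms in that ball differ by at most $w(r)$. Smooth finite-range
potentials satisfy these conditions, and so does tight binding with Fermi
smearing \cite{chen}. [The results also hold at zero electronic
temperature for phases with a gap \cite{note-tb}. A non-self-consistent
local-orbital functional, as used in Ref.\ \cite{alfonso}, is of the
tight-binding type.]

The substrate is a stable diamond lattice at zero pressure, with energy
$\mu_{\rm Si}$ per atom. The depth is $z$, and all atoms lie in $z\ge0$.
A {\em phase} is a configuration that is periodic under some superlattice
of the (111) plane, has zero force on every atom, and approaches the bulk
lattice rapidly with depth. A rigid shift makes this lattice the same for
all phases. With ${\bf g}_{ij}=\partial_jV_i$ and cell area $A$, the
surface energy and stress are
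\begin{equation}
\gamma={1\over A}\sum_{i\in\rm cell}(V_i-\mu_i),\qquad
\tau={1\over A}\sum_{i\in\rm cell}\sigma_i .
\end{equation}
Here $\mu_i$ is $\mu_{\rm Si}$ or $\mu_{\rm H}$,
$\sigma_i=\sum_j{\bf g}_{ij}\otimes{\bf r}_{ij}$, and $\tau$ acts on
in-plane vectors. In the bulk $\sigma_i$ is isotropic, is the same on
both sublattices, and hence vanishes at zero pressure. Both sums
therefore converge. A phase is a {\em ground state} at $\mu_{\rm H}$ if
no laterally periodic configuration on the same substrate, relaxed or
not, has a lower $\gamma$.

{\em Theorem 1.} Let $X$ and $Y$ be phases, let ${\bf e}$ be an in-plane
unit vector normal to a lattice direction, and suppose that
${\bf f}=(\tau_X-\tau_Y){\bf e}\ne0$. There are constants $C>0$ and $b$
such that, for all large multiples $L$ of a fixed length, some
configuration of alternating $X$ and $Y$ stripes of width $L$ has
\begin{equation}
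\gamma_L\le{\gamma_X+\gamma_Y\over2}-{C\ln L-b\over L}.
\label{main}
\end{equation}

{\em Proof.} Take $x$ along ${\bf e}$, and let $L$ be a multiple of the
row spacing of a superlattice common to $X$ and $Y$. Lengths are in units
of the bond length. Sums are taken per boundary and per unit length of
boundary, and all error terms are uniform in $L$.

We first splice the phases, using $X$ for $0<x<L$ (mod $2L$) and $Y$
elsewhere. Deep atoms are assigned according to their lattice sites. In
the top few layers they are assigned by position, and those within a
fixed distance of a plane $x=kL$ are discarded. All distances then exceed
$d$ by a fixed margin. Let $\rho_i$ be the distance from atom $i$ to the
nearest of the lines $x=kL$, $z=-R$, with $R$ to be fixed below.

For large $\rho_i$, the ball of radius $\rho_i/4$ about atom $i$ either
lies within one stripe or lies deeper than $\rho_i/2$. In the first case
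it coincides with the parent phase. In the second, both it and the parent
differ from the bulk lattice by displacements rapid in $\rho_i$. By
locality and Eq.\ (\ref{local}), $V_i$ and ${\bf g}_{ij}$ differ from
their parent values by amounts rapid in $\rho_i$. The spliced structure
thus has energy $L(\gamma_X+\gamma_Y)/2+O(1)$. Since the parents are in
equilibrium, its forces ${\bf F}_i$ are rapid in $\rho_i$.

Next we find the net force on the boundary at $x=0$. Let $\eta$ be smooth
and even, with $\eta(t)=1$ for $|t|\le1/8$ and $\eta(t)=0$ for
$|t|\ge1/4$. Put $\phi=\eta(x/L)\eta(z/L)$. Translation invariance gives
\begin{equation}
-\sum_i{\bf F}_i\phi_i=\sum_{ij}{\bf g}_{ij}(\phi_j-\phi_i).
\end{equation}
We expand $\phi_j-\phi_i$ about ${\bf r}_i$. Wherever $\phi$ varies,
$\rho_i\ge L/8$ and the parent values of ${\bf g}_{ij}$ may be used.

The third-order remainder is $O(L^2L^{-3})$. The second-order term has
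the coefficient
$\sum_j{\bf g}_{ij}\otimes{\bf r}_{ij}\otimes{\bf r}_{ij}$, which by
inversion is opposite on the two bulk sublattices. Each bulk pair then
contributes $O(L^{-3})$, the surface layers contribute $O(L\,L^{-2})$,
and the total is $O(1/L)$. The first-order term is
$\sum_i\sigma_i\nabla\phi$. As $\sigma_i$ is rapid in the depth, only the
top layers count, and there $\nabla\phi={\bf e}\,\eta'(x/L)/L$. The
integral of $\eta'$ is $-1$ on the $X$ side and $+1$ on the $Y$ side, so
this term is $(\tau_Y-\tau_X){\bf e}+O(1/L)$. Hence
\begin{equation}
\sum_{\rho_i<L/2}{\bf F}_i={\bf f}+O(1/L).
\label{force}
\end{equation}
The neighboring boundaries carry $-{\bf f}$.

Finally we let the atoms yield to this force. In polar coordinates
$(\rho,\vartheta)$ about the line $x=0$, $z=-R$, set
\begin{equation}
{\bf U}=\eta(\rho/2L)\,[\,{\bf a}\ln(L/\rho)+{\bf h}(\vartheta)\,],
\end{equation}
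with ${\bf a}$ constant and ${\bf h}$ smooth. Use $-{\bf U}$ about the
neighboring lines. The supports do not overlap, and
$\nabla^k{\bf U}=O(\rho^{-k})$ for $k=1,2$. Atom $i$ is displaced by
\begin{equation}
{\bf u}_i={\bf U}({\bf r}_i)+s_i\,\Xi\nabla{\bf U}({\bf r}_i).
\end{equation}
Here $s_i=\pm1$ labels the sublattice, with $s_i=0$ in the top layers.
The linear map $\Xi$ gives the internal shift that minimizes the harmonic
energy of the uniformly strained bulk. That minimum, per unit volume, is
the usual elastic energy $W(\nabla{\bf U})$. Since $\rho_i\ge R$, we have
$|{\bf u}_j-{\bf u}_i|\le c\,r_{ij}/R$, with $c$ independent of $R$. We
fix $R$ so large that all distances stay above $d$ along
${\bf r}_i+t{\bf u}_i$, $0\le t\le1$. Taylor's theorem then applies to
every $V_i$.

Because ${\bf u}_i={\bf a}\ln L+O(\rho_i)$ and ${\bf F}_i$ is rapid,
Eq.\ (\ref{force}) gives the linear term
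\begin{equation}
-\sum_i{\bf F}_i\cdot{\bf u}_i=-{\bf f}\cdot{\bf a}\,\ln L+O(1).
\end{equation}
For the higher terms, note that
${\bf u}_j-{\bf u}_i=O[(1+r_{ij})^2/\rho_i]$, and that
\begin{eqnarray}
{\bf u}_j-{\bf u}_i&=&\nabla{\bf U}({\bf r}_i)\,{\bf r}_{ij}
+(s_j-s_i)\,\Xi\nabla{\bf U}({\bf r}_i)\nonumber\\
&&+\,O[(1+r_{ij})^3/\rho_i^2].
\end{eqnarray}
For $r_{ij}\le\rho_i/2$ both estimates follow from the derivative bounds
on ${\bf U}$. For larger $r_{ij}$ they follow from
${\bf u}_j-{\bf u}_i=O(r_{ij})$. The powers of $r_{ij}$ are absorbed by
Eq.\ (\ref{local}), so the cubic remainder is
$O(\sum_i\rho_i^{-3})=O(1)$.

In the quadratic term we may replace the second derivatives of $V_i$ by
their bulk values. The error per atom is $\rho_i^{-2}$ times a function
rapid in $z_i$, and it sums to $O(1)$. We may also replace the
displacement differences by those of a uniform strain, and the sum over
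bulk cells by an integral, each at a cost $O(\sum_i\rho_i^{-3})$. What
remains is
\begin{equation}
\int_{z>0}W(\nabla{\bf U})\,dx\,dz=Q\ln L+O(1),
\end{equation}
where
\begin{equation}
Q=\int_0^\pi\rho^2\,W\bigl(\nabla[{\bf h}-{\bf a}\ln\rho]\bigr)\,d\vartheta
\end{equation}
is independent of $\rho$. There is one boundary per width $L$, so
Eq.\ (\ref{main}) holds with $C={\bf f}\cdot{\bf a}-Q$. Since $Q$ is
quadratic, ${\bf h}=0$ and a small ${\bf a}$ along ${\bf f}$ give $C>0$.
This completes the proof.

As a check, consider an isotropic substrate with shear modulus $G$ and
Poisson ratio $\nu$, and let ${\bf f}=f{\bf e}$. Flamant's solution for a
tangential line load \cite{timoshenko} has the form
${\bf h}-{\bf a}\ln\rho$, with ${\bf a}=(1-\nu){\bf f}/\pi G$ and
$Q={\bf f}\cdot{\bf a}/2$. It gives
\begin{equation}
C=(1-\nu)f^2/2\pi G,
\label{coef}
\end{equation}
the continuum coefficient of Ref.\ \cite{alerhand}. In a cubic crystal,
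$W$ is at most the energy of the isotropic solid with the same bulk
modulus and $G=\max[c_{44},(c_{11}-c_{12})/2]$. Equation (\ref{coef}) is
then a lower bound on the attainable $C$. The measured constants of
silicon, $c_{11}=165.8$, $c_{12}=63.9$ and $c_{44}=79.6$ GPa
\cite{mcskimin}, give $\nu=0.18$ and $C\ge0.26f^2$ \AA$^3$/eV.

The bound constrains the entire zero-temperature phase diagram.

{\em Theorem 2.} (a) Two phases that are ground states at the same
$\mu_{\rm H}$ have the same surface stress.

(b) Let $X$ and $Y$ be ground states at $\mu_1<\mu_2$, with
$\tau_X\ne\tau_Y$. Call $\mu_{\rm H}$ {\em accidental} if two phases of
different H coverage, and by (a) of exactly equal stress, are ground
states there. Then $[\mu_1,\mu_2]$ contains either infinitely many
accidental values, or uncountably many values at which no phase is a
ground state. In particular, finitely many phases cannot supply the
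ground states throughout the interval.

{\em Proof.} (a) If the stresses differ, ${\bf f}\ne0$ for at least one
of any two lattice directions. As $\gamma_X=\gamma_Y$, Eq.\ (\ref{main})
gives $\gamma_L<\gamma_X$ for large $L$, a contradiction.

(b) Each $\gamma$ is affine in $\mu_{\rm H}$, with slope minus the H
coverage $\theta$. The coverage per 1$\times$1 cell of a phase is
rational, so only countably many $\theta$ occur. Two phases of equal
$\theta$ differ in $\gamma$ by a constant, which must vanish if each is a
ground state somewhere. All such phases are therefore ground states on
the same subset $I_\theta$ of $[\mu_1,\mu_2]$. This subset is a closed
interval or a point, because it is where one affine function lies at or
below all others. By (a) it carries a single stress.

Two different sets $I_\theta$ share at most one point. That point is
accidental, and their stresses are equal. Suppose that there are only
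finitely many accidental values, and merge the sets that meet. At most
two intervals of positive length contain any given point, so the merged
sets are closed and disjoint, and each carries a single stress. If the
uncovered points were countable, we could add them as singletons and
write $[\mu_1,\mu_2]$ as a countable disjoint union of nonempty closed
sets. By Sierpi\'nski's theorem \cite{sierpinski}, such a partition of a
compact interval has only one member. This contradicts
$\tau_X\ne\tau_Y$.

Lastly, if finitely many phases supplied all the ground states, the
minimal $\gamma$ would have finitely many kinks. Only these and the end
points could be accidental, and no point would be uncovered, contrary to
what was just shown. This completes the proof.

We now apply these results to the two hydrogenated phases. They differ by
12 Si and 24 H atoms per cell, so their energies per Si-H bond do not
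decide their relative stability. With total energies $E_{19}$ and
$E_{43}$ per cell,
\begin{equation}
A(\gamma_{19}-\gamma_{43})=24(\mu_{\rm H}-\mu^*),
\end{equation}
where $\mu^*=(E_{43}-E_{19}+12\mu_{\rm Si})/24$. They are degenerate at
the single value $\mu^*$, whatever their energies may be
\cite{note-mu}. For threefold symmetric phases the stress is a scalar.
Coexistence thus requires a second equation,
$\Delta\tau=\tau_{19}-\tau_{43}=0$, with no parameter left to adjust.

If $\Delta\tau\ne0$, Theorem 1 with $|f|=|\Delta\tau|$ gives a striped
structure below both phases, and below every macroscopic mixture of them,
at $\mu^*$. By continuity the same holds in an interval around $\mu^*$.
There is then no direct transition from :19H to :43H. If each is a ground
state somewhere, Theorem 2(b) applies between them. These statements
persist if the frame is only metastable and is held intact, since the
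cuts can be placed along dimer rows \cite{note-frame}.

The structures available between the two phases can be counted. In each
half cell the first-layer atoms form a triangular array of 21 sites, six
on a side, and the corner hole supplies the 43rd valence. Cap these
valences with H or with isolated adatoms. An SiH adatom bonds to three
mutually adjacent sites of a half cell, in a $T_4$ or an $H_3$ position.
An SiH$_2$ adatom bonds to two sites and an SiH$_3$ adatom to one. With
$m_k$ adatoms of type SiH$_k$, the number of H atoms per cell is
\begin{equation}
N_{\rm H}=43-2m_1+2m_3 .
\end{equation}

Seven SiH adatoms in a half cell would have to cover all 21 sites. Each
corner site lies in only one triangle, which is then forced. The two
remaining sites of each edge must share a $T_4$ adatom, because their two
$H_3$ triangles overlap. This produces the six DAS adatoms and leaves
three mutually nonadjacent rest atoms, so a seventh does not fit. [This
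is a small case of the tiling theorem of Conway and Lagarias
\cite{conway}.] Hence $m_1\le12$ and $N_{\rm H}\ge19$.

Now keep only SiH adatoms in $T_4$ positions. A half cell has 15 such
positions, and two adatoms would share a first-layer atom exactly when
their positions are adjacent. The adatom layer is therefore Baxter's
hard-hexagon gas \cite{baxter}, confined to a triangle with five sites on
a side. If the energy is additive and the same at every position, each
adatom has activity $\zeta=\exp[-2(\mu_{\rm H}-\mu^*)/k_BT]$, and the half
cells are independent.

The 15 positions consist of three edge midpoints, three interior sites,
and three triples made of a corner and its two neighbors. A triple has
weight $1+3\zeta$, $1+2\zeta$ or $1+\zeta$ when none, one or both of its
flanking midpoints are occupied. The interior sites exclude one another.
Each also excludes the two noncorner sites of one triple and the
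midpoints flanking it. The partition function of a half cell is thus
\begin{eqnarray}
Z&=&(1+3\zeta)^3+3\zeta(1+3\zeta)(1+2\zeta)^2\nonumber\\
&&+\,3\zeta^2(1+\zeta)(1+2\zeta)^2+\zeta^3(1+\zeta)^3\nonumber\\
&&+\,3\zeta(1+\zeta)[(1+3\zeta)^2+\zeta(1+2\zeta)^2]\nonumber\\
&=&1+15\zeta+75\zeta^2+151\zeta^3\nonumber\\
&&+\,114\zeta^4+27\zeta^5+\zeta^6 .
\end{eqnarray}
[The coefficients are known counts of independent sets in a triangular
grid; see also Ref.\ \cite{ggr}.] The last coefficient shows that :19H is
the only structure with $T_4$ adatoms that attains $N_{\rm H}=19$. The
coverage $N_{\rm H}=43-4\zeta Z'/Z$ is analytic at every $T>0$. At
$\mu^*$ we have $Z=384$, so the probabilities $P_{19}$ and $P_{43}$ of
the two pure half cells are each $1/384$.

A weaker bound survives unequal site energies and arbitrary repulsive
pair energies $J_{ab}\ge0$. Hold the rest of the surface fixed. Absorb
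$\frac12\sum_bJ_{ab}$, summed over the other five DAS positions, into the
activity $\zeta_a$ of each DAS position $a$. The product of these
activities is the exact weight of the empty and the full half cell, and
is at most the weight of any other subset. By H\"older's inequality,
$Z\ge\prod_a(1+\zeta_a)\ge[1+(\prod_a\zeta_a)^{1/6}]^6$, that is,
\begin{equation}
P_{19}^{1/6}+P_{43}^{1/6}\le1 .
\end{equation}
In any given surroundings, the rarer of the two pure half cells has
probability at most $1/64$.

These results bear on the tunneling microscopy of Mortensen {\em et al.}
\cite{mortensen}, who observed capping and adatom removal proceeding
together. Unless $\Delta\tau=0$, such patches cannot represent
macroscopic coexistence of two ground states. They may reflect the
kinetics of removal, or a mixed state of the kind found here.
First-principles calculations on clean Si(111) give a substantial tensile
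stress with adatoms and a weak compressive one without
\cite{vanderbilt}, so we expect $\Delta\tau\ne0$. We have not proved
this. One stress calculation for each phase would decide it.

Theorems 1 and 2 concern zero temperature and do not cover unscreened
Coulomb interactions. They also leave the constant $b$ undetermined, so
they fix neither the width of the domains nor the size of the energy
gain, which may be small.

In summary, equal energies are not enough for :19H and :43H to coexist.
For any smooth local energy their surface stresses must be equal as well,
and otherwise no finite sequence of periodic ground states connects them.
When elastic coupling is neglected altogether, the two are only the
extremes of 384 half-cell structures that become degenerate together.

\begin{references}
\bibitem{note-tb} Let $\hat H$ be a short-ranged tight-binding
Hamiltonian, smooth in the positions and measured from a fixed Fermi
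level. An overlap matrix bounded away from zero is removed by symmetric
orthogonalization \cite{chen}. The band part of $V_i$ is the trace of
$g_0(\hat H)$ over the orbitals of atom $i$, with
$g_0(\epsilon)=2\min(\epsilon,0)$. Suppose that $X$ and $Y$ have no
states in $|\epsilon|<2\delta$. Replace $g_0$ by $g=2\epsilon
p(\epsilon)$, where $p$ falls smoothly from 1 to 0 within
$|\epsilon|<\delta$. Then $g\ge g_0$, and the two give the same energy
for $X$, $Y$ and their small deformations. The upper bound (\ref{main})
for $g$ therefore holds for $g_0$, even if the boundaries carry gap
states. To verify locality, cut $g$ off outside the spectrum and write
$g(\hat H)$ as a Fourier integral of $e^{it\hat H}$, whose weight is
rapid in $t$. Duhamel's formula bounds the $k$th derivative of the site
trace by $c(1+|t|)^k$. After conjugation with $e^{\kappa r_{ij}}$, for
small $\kappa>0$, it also gives the bound $ce^{v|t|-\kappa r}$, with $v$
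constant and $r$ the distance to the farthest atom differentiated. The
same bound holds for the difference between two configurations that agree
within $r$. Use the second bound for $|t|<\kappa r/2v$ and the first
otherwise. The result is rapid in $r$, which implies Eq.\ (\ref{local})
and the locality assumption. In this version of Theorem 2, a phase is
understood to have a gap at the Fermi level.
\bibitem{note-mu} We read the $-0.27$ eV quoted for :19H in Ref.\
\cite{alfonso} as referring to a 1$\times$1 cell, and the 0.12 eV as a
difference of formation energies per Si-H bond. The formation energies
are then $-13.2$ eV (:19H) and $-24.8$ eV (:43H) per 7$\times$7 cell, and
$\mu^*=-0.48$ eV relative to $\frac12$H$_2$. None of our results depends
on this reading.
\bibitem{note-frame} The proofs require only that the class of competing
structures be closed under splicing and small strains. With cuts along
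dimer rows, each half cell keeps its own adatoms and hydrogens and the
frame is preserved. Nothing need be discarded, provided the spliced atoms
remain more than $d$ apart. The rows run in three directions, which is
enough for Theorem 2(a).
\end{references}

\end{document}
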